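\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{euscript}
\usepackage{mathrsfs}

\def\dR{{\mathbb R}}
\def\dN{{\mathbb N}}
\def\cA{{\EuScript A}}
\def\cC{{\EuScript C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The indefinite Laplacian as a block operator]
{The indefinite Laplacian on a rectangle as an off-diagonal block operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note contains a short proof of the theorem of Behrndt and
Krej\v{c}i\v{r}\'ik that $-\mathrm{div}\,\sgn\nabla$ is selfadjoint on a
rectangle under explicit boundary and interface conditions. In terms of the
even and odd parts of a function, the operator is an off-diagonal matrix whose
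entries are a closed operator and its adjoint. Selfadjointness, the description
as a Krein--von Neumann extension, and the structure of the spectrum are read
off from this matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let the rectangle $\Omega=(-1,1)\times(0,1)$ be cut by the segment
$\cC=\{0\}\times(0,1)$ into the squares $\Omega_+=(0,1)\times(0,1)$ and
$\Omega_-=(-1,0)\times(0,1)$, and write $f_\pm=f\vert_{\Omega_\pm}$. The
expression $\cA=-\mathrm{div}\,\sgn(x)\nabla$ models a dielectric in contact
with a metamaterial at critical contrast. Behrndt and Krej\v{c}i\v{r}\'ik
\cite[Theorem~4.1]{BK18} proved that $Af=(-\Delta f_+,\Delta f_-)^\top$ is
selfadjoint in $L^2(\Omega)$ on the set of all $f$ with
$f_\pm,\Delta f_\pm\in L^2(\Omega_\pm)$ and
\begin{equation}\label{informal}
 f\vert_{\partial\Omega}=0,\qquad f_+\vert_\cC=f_-\vert_\cC,\qquad
 \partial_{{\bf n}_+}f_+\vert_\cC=\partial_{{\bf n}_-}f_-\vert_\cC .
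\end{equation}
Here ${\bf n}_\pm$ is the outer normal of $\Omega_\pm$, and the traces are
defined by duality since no Sobolev regularity is assumed. Their theorem also
identifies $A$ as a generalized Krein--von Neumann extension of a symmetric
operator $R$ defined on piecewise $H^2$-functions. The purpose of this note is
to give a short proof of both assertions, with the same domain and the same
interpretation of the traces.

The idea is to regard the even and odd parts of $f$ with respect to $x$ as
functions $u$ and $v$ on $\Omega_+$. Then $\cA$ acts as
$(u,v)\mapsto(-\Delta v,-\Delta u)$. Both interface conditions in
\eqref{informal} fall on $v$, which has zero Dirichlet and Neumann data on
$\cC$, while $u$ is unrestricted there. These two boundary problems are adjoint
to each other. Thus $A$ is unitarily equivalent to
\begin{equation}\label{block}
 \begin{pmatrix}0&B\\ B^*&0\end{pmatrix},
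\end{equation}
where $B$ is the Dirichlet Laplacian on $\Omega_+$ restricted to functions
whose normal derivative vanishes on $\cC$, and \eqref{block} is selfadjoint
because $B$ is closed. The one point which needs an argument is that the weak
boundary conditions force $v$ into $\dom B$. It is settled by splitting the
functions $\sin(m\pi x)\sin(n\pi y)$ into two explicit summands.

The proof in \cite{BK18} rests on the characterization of the traces of
$H^2$-functions in \cite{GK00}, on surjectivity, kernel and density theorems
from \cite{BM14,GM11}, and on a regularized Green's identity on the maximal
domain. None of these is used here. Besides the formulas that define the
extended traces, we need only the classical Green's identity and the sine basis
of the square.

Several other approaches are available. Schmitz \cite[Chapter~8]{S14} studied
mirror symmetric domains in the context of indefinite quadratic forms; see the
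account in \cite{CPP19}. Pankrashkin \cite{P19} treated two adjacent rectangles
by means of differential operators with operator coefficients. Faikl \cite{F24}
proved essential selfadjointness on piecewise $H^2$-functions by separating
variables and analysing the resulting one-dimensional operators; the
selfadjoint operator is then given as a closure. Smooth closed interfaces were
handled in \cite{CPP19} with boundary triplets and pseudodifferential
operators, and \cite{P26} describes the present state of the subject. These
works cover geometries and contrasts which we do not consider. Our argument
depends on the exact mirror symmetry, and in return it needs neither a
Dirichlet-to-Neumann map nor an analysis of one-dimensional transmission
problems.

The two main ingredients are not new in themselves. Reflection in the interface
is used in \cite[Lemma~3.2]{BK18} to study $\ker R^*$, and it underlies
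$T$-coercivity \cite{BCC12} and the reflecting complementary media of
\cite{N15}. Passing to the difference of two functions with equal Cauchy data
is also familiar from the interior transmission problem \cite{RS91}. Matrices
of the form \eqref{block} are the supersymmetric Dirac operators of
\cite[Chapter~5]{T92}. The closest model for our proof is the treatment of
zigzag boundary conditions by Schmidt \cite{S95} and Holzmann \cite{H21}, where
one component likewise carries all the boundary conditions and an eigenvalue of
infinite multiplicity results. The contribution of this note is the
identification of $A$, on its full domain, with such a matrix.

In Section~\ref{Sec.traces} we recall the meaning of the traces and split the
sine functions. The operator $B$ and its adjoint are described by boundary
conditions in Section~\ref{Sec.aux}. Section~\ref{Sec.main} contains the
theorem and its proof, followed by some spectral consequences.

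\section{Traces and test functions on the square}\label{Sec.traces}

Put $\cC_\pm=\partial\Omega_\pm\setminus\cC$ and
$\mathscr D_\pm=\{u\in L^2(\Omega_\pm):\Delta u\in L^2(\Omega_\pm)\}$. We write
$(\cdot,\cdot)$ for the inner product of $L^2(\Omega_\pm)$ and set
\begin{equation*}
 [u,w]:=(u,\Delta w)-(\Delta u,w),\qquad u,w\in\mathscr D_\pm .
\end{equation*}
Let $\gamma_D$ and $\gamma_N$ be the usual Dirichlet and outer Neumann traces
on $H^2(\Omega_\pm)$. The classical Green's identity reads
\begin{equation}\label{green}
 [u,w]=(\gamma_Du,\gamma_Nw)_{L^2(\partial\Omega_\pm)}
      -(\gamma_Nu,\gamma_Dw)_{L^2(\partial\Omega_\pm)},
 \qquad u,w\in H^2(\Omega_\pm).
\end{equation}
For $u\in\mathscr D_\pm$ the extended traces $\widetilde\gamma_Du$ and
$\widetilde\gamma_Nu$ of Gesztesy and Mitrea
\cite[Theorems~6.4 and~6.10]{GM11}, which are the ones used in \cite{BK18}, are
the conjugate linear functionals on
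\begin{equation*}
\begin{split}
 \mathscr G_N(\partial\Omega_\pm)
   &=\bigl\{\gamma_Nw:w\in H^2(\Omega_\pm),\ \gamma_Dw=0\bigr\},\\
 \mathscr G_D(\partial\Omega_\pm)
   &=\bigl\{\gamma_Dw:w\in H^2(\Omega_\pm),\ \gamma_Nw=0\bigr\},
\end{split}
\end{equation*}
respectively, given by
\begin{equation}\label{traces}
\begin{aligned}
 \langle\widetilde\gamma_Du,\gamma_Nw\rangle&=[u,w],
   &\qquad &w\in H^2(\Omega_\pm),\ \gamma_Dw=0,\\
 \langle\widetilde\gamma_Nu,\gamma_Dw\rangle&=-[u,w],
   &\qquad &w\in H^2(\Omega_\pm),\ \gamma_Nw=0.
\end{aligned}
\end{equation}
We use nothing about them except these defining formulas.

As in \cite{BK18}, $\mathscr G_\pm^\bot$ denotes the annihilator of
$\mathscr G_\pm=\{\varphi\in\mathscr G_N(\partial\Omega_\pm):
\varphi\vert_\cC=0\}$, so that $\widetilde\gamma_Du\in\mathscr G_\pm^\bot$ is
the Dirichlet condition on $\cC_\pm$. The symbols
$\widetilde\gamma_Du\vert_\cC$ and $\widetilde\gamma_Nu\vert_\cC$ stand for the
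restrictions of the two functionals to those elements of
$\mathscr G_N(\partial\Omega_\pm)$ and $\mathscr G_D(\partial\Omega_\pm)$,
respectively, which vanish on $\cC_\pm$. Such elements are regarded as
functions on $\cC$. By mirror symmetry the same functions occur for both signs,
and hence traces from the two sides of $\cC$ can be compared.

For $u\in\mathscr D_+$ we shall consider the three boundary conditions
\begin{equation*}
 {\rm (a)}\ \ \widetilde\gamma_Du\in\mathscr G_+^\bot,\qquad
 {\rm (b)}\ \ \widetilde\gamma_Du\vert_\cC=0,\qquad
 {\rm (c)}\ \ \widetilde\gamma_Nu\vert_\cC=0.
\end{equation*}
By \eqref{traces} they say that $[u,w]=0$ for all $w$ in $W_a$, $W_b$ and
$W_c$, respectively, where
\begin{equation*}
\begin{split}
 W_a&=\bigl\{w\in H^2(\Omega_+):\gamma_Dw=0,\ \gamma_Nw\vert_{\cC}=0\bigr\},\\
 W_b&=\bigl\{w\in H^2(\Omega_+):\gamma_Dw=0,\ \gamma_Nw\vert_{\cC_+}=0\bigr\},\\
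 W_c&=\bigl\{w\in H^2(\Omega_+):\gamma_Nw=0,\ \gamma_Dw\vert_{\cC_+}=0\bigr\}.
\end{split}
\end{equation*}
The next lemma will show that (a) and (b) together amount to the Dirichlet
condition on all of $\partial\Omega_+$, with nothing left over at the endpoints
of $\cC$.

\begin{lemma}\label{split}
The functions $e_{mn}(x,y)=2\sin(m\pi x)\sin(n\pi y)$,
$m,n\in\dN=\{1,2,\dots\}$, belong to $W_a+W_b$.
\end{lemma}

\begin{proof}
Let $q=(1-x)y(1-y)$, so that $x=0$ on $\cC$ and $q=0$ on $\cC_+$. We have
$e_{mn}=pxq$ with some $p\in C^\infty(\dR^2)$, and therefore
\begin{equation*}
 e_{mn}=w_a+w_b,\qquad\text{where}\quad
 w_a=p\,\frac{x^2q}{x+q},\quad w_b=p\,\frac{xq^2}{x+q}.
\end{equation*}
The function $F(s,t)=s^2t/(s+t)$ is smooth for $s+t>0$ and homogeneous of
degree two, so its derivatives of order at most two are bounded on $(0,1)^2$.
By the chain rule the same holds for $w_a=pF(x,q)$ and $w_b=pF(q,x)$ on
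$\Omega_+$, and hence $w_a,w_b\in H^2(\Omega_+)$. Except at the two endpoints
of $\cC$, both functions are smooth up to $\partial\Omega_+$ and vanish there.
The factor $x^2$ gives $\nabla w_a=0$ on $\cC$, and the factor $q^2$ gives
$\nabla w_b=0$ on $\cC_+$ away from these two points.
\end{proof}

\section{An auxiliary closed operator $B$}\label{Sec.aux}

Let $D$ be the Dirichlet Laplacian in $L^2(\Omega_+)$,
\begin{equation*}
 Dw=-\Delta w,\qquad \dom D=H^2(\Omega_+)\cap H^1_0(\Omega_+).
\end{equation*}
It is well known that $D$ is selfadjoint and that $D^{-1}$ is bounded from
$L^2(\Omega_+)$ to $H^2(\Omega_+)$. Indeed, $D$ is symmetric, and the $e_{mn}$
form an orthonormal basis of eigenfunctions with eigenvalues
$\lambda_{mn}=\pi^2(m^2+n^2)$. For each $|\alpha|\le2$ the functions
$\partial^\alpha e_{mn}$ are mutually orthogonal with norms at most
$\lambda_{mn}$. Thus the series
\begin{equation}\label{inverse}
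 D^{-1}g=\sum_{m,n}\lambda_{mn}^{-1}(g,e_{mn})\,e_{mn}
\end{equation}
converges in $H^2(\Omega_+)$ for every $g\in L^2(\Omega_+)$, with norm bounded
by a multiple of $\|g\|$, and a surjective symmetric operator is selfadjoint.

Now define
\begin{equation*}
 Bw=-\Delta w,\qquad
 \dom B=\bigl\{w\in\dom D:\gamma_Nw\vert_\cC=0\bigr\}=W_a .
\end{equation*}
This operator is densely defined, and it is closed because
$\gamma_N:H^2(\Omega_+)\to L^2(\partial\Omega_+)$ is bounded. Clearly
$B\subset D\subset B^*$. Since $D$ is bijective, writing
$u=D^{-1}B^*u+(u-D^{-1}B^*u)$ yields the direct sum
\begin{equation}\label{deco}
 \dom B^*=\dom D\,\dot+\,\ker B^* .
\end{equation}
The operators $B^*$, $D$ and $B$ are obtained by imposing the conditions (a),
(b) and (c) one after the other.

\begin{proposition}\label{domains}
The operator $B^*$ acts as $-\Delta$, and the following hold.
\begin{itemize}
 \item[{\rm (i)}]
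 $\dom B^*=\{u\in\mathscr D_+: u\text{ satisfies {\rm (a)}}\}$;
 \item[{\rm (ii)}]
 $\dom D=\{u\in\mathscr D_+: u\text{ satisfies {\rm (a)} and {\rm (b)}}\}$;
 \item[{\rm (iii)}]
 $\dom B=\{u\in\mathscr D_+:
 u\text{ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) As $C_0^\infty(\Omega_+)\subset\dom B$, every $u\in\dom B^*$ lies in
$\mathscr D_+$ and $B^*u=-\Delta u$. Hence $u\in\mathscr D_+$ belongs to
$\dom B^*$ if and only if $(u,Bw)=(-\Delta u,w)$ for all $w\in\dom B=W_a$.
This is (a).

\vskip 0.15cm\noindent
(ii) Functions in $\dom D$ satisfy (a) and (b), since $D$ is symmetric and
$W_a,W_b\subset\dom D$. Conversely, if $u\in\mathscr D_+$ satisfies (a) and
(b), then $[u,e_{mn}]=0$ by Lemma~\ref{split}, that is,
\begin{equation*}
 \lambda_{mn}(u,e_{mn})=(-\Delta u,e_{mn}),\qquad m,n\in\dN.
\end{equation*}
By \eqref{inverse} this means $u=D^{-1}(-\Delta u)\in\dom D$.

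\vskip 0.15cm\noindent
(iii) In view of (ii) we may assume $u\in\dom D$. Then \eqref{green} gives
\begin{equation*}
 [u,w]=-(\gamma_Nu,\gamma_Dw)_{L^2(\cC)},\qquad w\in W_c.
\end{equation*}
For every $\chi\in C_0^\infty(0,1)$ the function $(1+\cos\pi x)\chi(y)$ lies in
$W_c$ and equals $2\chi$ on $\cC$. Therefore (c) holds if and only if
$\gamma_Nu\vert_\cC=0$.
\end{proof}

\section{Selfadjointness and spectrum of the operator $A$}\label{Sec.main}

We can now prove the main theorem of \cite{BK18}. It involves the symmetric
operator $Rf=(-\Delta f_+,\Delta f_-)^\top$ in $L^2(\Omega)$ with
\begin{equation*}
 \dom R=\bigl\{f: f_\pm\in H^2(\Omega_\pm)\cap H^1_0(\Omega_\pm),\
 \gamma_Nf_+\vert_\cC=\gamma_Nf_-\vert_\cC\bigr\}.
\end{equation*}

\begin{theorem}\label{main}
The operator
\begin{equation*}
\begin{split}
 Af&=\begin{pmatrix}-\Delta f_+\\ \Delta f_-\end{pmatrix},\\
 \dom A&=\left\{f=\begin{pmatrix}f_+\\ f_-\end{pmatrix}:
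 \begin{matrix}
  f_\pm\in\mathscr D_\pm,\quad\widetilde\gamma_Df_\pm\in\mathscr G_\pm^\bot,\\
  \widetilde\gamma_Df_+\vert_\cC=\widetilde\gamma_Df_-\vert_\cC,\quad
  \widetilde\gamma_Nf_+\vert_\cC=\widetilde\gamma_Nf_-\vert_\cC
 \end{matrix}\right\},
\end{split}
\end{equation*}
is unitarily equivalent to \eqref{block}. It is selfadjoint in $L^2(\Omega)$,
and it is the restriction of $R^*$ to $\dom R\,\dot+\,\ker R^*$.
\end{theorem}

\begin{proof}
{\it Step 1: even and odd parts.} Let $(Jg)(x,y)=g(-x,y)$ and define the
unitary operator $U:L^2(\Omega)\to L^2(\Omega_+)\oplus L^2(\Omega_+)$ by
\begin{equation*}
 Uf=\begin{pmatrix}u\\ v\end{pmatrix}
 :=\frac1{\sqrt2}\begin{pmatrix}f_++Jf_-\\ f_+-Jf_-\end{pmatrix}.
\end{equation*}
Then $f_\pm\in\mathscr D_\pm$ if and only if $u,v\in\mathscr D_+$, and in this
case $U$ maps $(-\Delta f_+,\Delta f_-)^\top$ to $(-\Delta v,-\Delta u)^\top$.
The reflection fixes $\cC$ pointwise, maps $\cC_-$ onto $\cC_+$, preserves
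$[\cdot,\cdot]$, and commutes with $\gamma_D$ and with the outer normal
derivative $\gamma_N$. By \eqref{traces} it also commutes with the extended
traces. Consequently
\begin{align*}
 \widetilde\gamma_Df_\pm\in\mathscr G_\pm^\bot\ \text{ for both signs}
   &\quad\Longleftrightarrow\quad u\text{ and }v\text{ satisfy (a)},\\
 \widetilde\gamma_Df_+\vert_\cC=\widetilde\gamma_Df_-\vert_\cC
   &\quad\Longleftrightarrow\quad v\text{ satisfies (b)},\\
 \widetilde\gamma_Nf_+\vert_\cC=\widetilde\gamma_Nf_-\vert_\cC
   &\quad\Longleftrightarrow\quad v\text{ satisfies (c)}.
\end{align*}
Proposition~\ref{domains} now shows that $U(\dom A)=\dom B^*\times\dom B$,
while $U(\dom R)=\dom D\times\dom B$ by the definitions of $R$ and $B$. Thus,
with equality of domains,
\begin{equation}\label{AR}
 UAU^*=\begin{pmatrix}0&B\\ B^*&0\end{pmatrix},\qquad
 URU^*=\begin{pmatrix}0&B\\ D&0\end{pmatrix}.
\end{equation}

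\vskip 0.15cm\noindent
{\it Step 2: adjoints.} For any densely defined operators $S$ and $T$ one has
\begin{equation}\label{adjoint}
 \begin{pmatrix}0&S\\ T&0\end{pmatrix}^*
 =\begin{pmatrix}0&T^*\\ S^*&0\end{pmatrix},
\end{equation}
because $(Sv,g)+(Tu,h)$ is a bounded functional of
$(u,v)^\top\in\dom T\times\dom S$ precisely when both summands are bounded. As
$B^{**}=B$, it follows from \eqref{AR} and \eqref{adjoint} that $A^*=A$. In the
same way
\begin{equation*}
 UR^*U^*=\begin{pmatrix}0&D\\ B^*&0\end{pmatrix}.
\end{equation*}
Since $B\subset D$ and $D$ is injective, we obtain $A\subset R^*$ and
$U(\ker R^*)=\ker B^*\times\{0\}$. Finally, \eqref{deco} gives
\begin{equation*}
 U(\dom A)=\bigl(\dom D\,\dot+\,\ker B^*\bigr)\times\dom B
 =U(\dom R)\,\dot+\,U(\ker R^*).\qedhere
\end{equation*}
\end{proof}

We close with some consequences of \eqref{AR}. They include the spectral
description in \cite[Proposition~4.2]{BK18}, and they show that $A$ agrees with
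the closure considered in \cite{F24}. The selfadjoint operator $B^*B$ is
associated with the form $\|\Delta v\|^2$ on $\dom B$; in mechanical terms it
describes a square plate clamped along $\cC$ and hinged along the other three
sides. The form domain is compactly embedded in $L^2(\Omega_+)$, and
$\|Bv\|=\|Dv\|\ge2\pi^2\|v\|$. Hence there is an orthonormal basis $(v_k)$ of
$L^2(\Omega_+)$ with
\begin{equation*}
 B^*Bv_k=\mu_k^2v_k,\qquad 2\pi^2\le\mu_1\le\mu_2\le\dots,\qquad
 \mu_k\to\infty .
\end{equation*}

\begin{proposition}\label{spectrum}
The operator $A$ has the following properties.
\begin{itemize}
 \item[{\rm (i)}] The functions $\sinh(n\pi(1-|x|))\sin(n\pi y)$, $n\in\dN$,
 form an orthogonal basis of $\ker A=\ker R^*$.
 \item[{\rm (ii)}] The functions $f\in\dom A$ with $f_\pm\in H^2(\Omega_\pm)$
 form a core for $A$.
 \item[{\rm (iii)}] The nonzero spectrum of $A$ consists of the eigenvalues
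 $\pm\mu_k$, $k\in\dN$, counted with multiplicity. In particular, it is
 discrete and unbounded in both directions, and the essential spectrum of $A$
 is the isolated point $0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) As $B$ is injective, $U(\ker A)=\ker B^*\times\{0\}=U(\ker R^*)$. The
listed functions are mapped by $U$ to $(\sqrt2\,h_n,0)^\top$, where the
$h_n=\sinh(n\pi(1-x))\sin(n\pi y)$ are mutually orthogonal, harmonic, and zero
on $\cC_+$. For $w\in\dom D$ the identity \eqref{green} gives
\begin{equation*}
 (h_n,Dw)=-\sinh(n\pi)\int_0^1\sin(n\pi y)\,\overline{(\gamma_Nw)(0,y)}\,dy .
\end{equation*}
So $w\in\dom B$ if and only if $Dw$ is orthogonal to all $h_n$. Since $D$ is
surjective, $\ran B=\{h_n:n\in\dN\}^\bot$, and hence $\ker B^*$ is the closed
span of the $h_n$.

\vskip 0.15cm\noindent
(ii) This follows from (i) and $\dom A=\dom R\,\dot+\,\ker A$, because on
$\ker A$ the graph norm is the $L^2$-norm.

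\vskip 0.15cm\noindent
(iii) The functions $u_k=\mu_k^{-1}Bv_k$ are orthonormal and satisfy
$B^*u_k=\mu_kv_k$. Thus $2^{-1/2}(u_k,\pm v_k)^\top$ are orthonormal
eigenvectors of $UAU^*$ with eigenvalues $\pm\mu_k$. If $(u,v)^\top$ is
orthogonal to all of them, then $v=0$ and $u\perp Bv_k$ for all $k$. The $v_k$
span a form core for $B^*B$, that is, a core for $B$, and so $u\in\ker B^*$.
Hence these eigenvectors form a basis of the orthogonal complement of
$U(\ker A)$.
\end{proof}

\end{document}
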